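\documentclass[a4paper, 12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Schw}{\mathcal{S}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\lrangle}[1]{\langle #1 \rangle}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\BV}{\mathrm{BV}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{hypothesis}[proposition]{Hypothesis}
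\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\title{Fourier restriction to prehomogeneous hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
	We extend Strichartz's restriction theorem from central quadrics to the curved level sets of relative invariants on regular prehomogeneous vector spaces. For the invariant measure, we determine all exponents for which the $L^2$ restriction estimate holds, endpoints included. The answer is given by the location and order of the first pole of a real zeta integral. We also prove the endpoint Stein--Tomas inequality for the affine surface measure on all these level sets, with no assumption of convexity or reductivity. The same method yields sharp convolution estimates, Strichartz estimates, and uniform Sobolev inequalities for operators such as Cayley's determinant.
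\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{The works of Stein--Tomas and Strichartz}
Let $\mu$ be a positive measure on a hypersurface $\Sigma \subset \R^n$. The restriction problem asks for which exponents one has
\begin{equation}\label{eqn:restriction}
	\| \hat{u} \|_{L^q(\mu)} \lesssim \|u\|_p, \quad u \in \Schw(\R^n).
\end{equation}
For the sphere and $q = 2$, the answer is $1 \leq p \leq \frac{2(n+1)}{n+3}$, by Tomas and Stein \cite{To75, St93}. In 1977, Strichartz \cite{Str77} solved the case $q=2$ for all quadrics. For a nonzero level set of a non-degenerate indefinite form in $n \geq 3$ variables, with its invariant measure, the range is
\[ \frac{2n}{n+2} \leq p \leq \frac{2(n+1)}{n+3}. \]
The upper bound comes from curvature, and the lower bound from the asymptotic cone. Two problems arise in higher degree.

\begin{description}
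	\item[Invariant measures] Find the exact range when the orthogonal group is replaced by another linear group with an orbit of codimension one. A typical case is $\SL(k, \R) \subset \mathrm{M}_k(\R)$ with its Haar measure. The asymptotic cone is now singular along many strata.
	\item[Affine surface measure] Decide whether \eqref{eqn:restriction} holds with $q=2$ and $p = \frac{2(n+1)}{n+3}$ for $\mu = |K|^{1/(n+1)} \dd\sigma$, where $K$ is the Gaussian curvature and $\sigma$ is the area.
\end{description}

The closest earlier work on the first problem is that of Mockenhaupt \cite{Mo96}, who brought prehomogeneous vector spaces into restriction theory and obtained estimates for $\SL(k,\R)$. We quote this work from memory, and no proof below depends on it. We claim no priority for the idea of combining Sato's functional equation with analytic interpolation, nor for the restriction estimates on $\SL(k,\R)$.

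The second problem is discussed by Carbery--Ziesler \cite{CZ02}. Positive answers are known, for example, for convex plane curves \cite{Sj74}, for graphs of elliptic symbols at high frequency \cite{KPV91}, and for graphs of homogeneous polynomials in two variables \cite{CKZ13}. To our knowledge, it is open for general algebraic hypersurfaces.

\subsection{Level sets of relative invariants}
We consider
\begin{itemize}
	\item a real prehomogeneous vector space $(G, \rho, X)$ of dimension $n$, whose open orbit $X^+$ is the complement of a hypersurface;
	\item a connected component $\Omega$ of $X^+(\R)$, with invariant measure $\Delta(x)^{-1} \dd x$;
	\item a level set $\Sigma \subset \Omega$, with nonzero Gaussian curvature, of a product of real powers of relative invariants.
\end{itemize}
The group $G$ need not be reductive. The hypersurface $\Sigma$ carries a family of relatively invariant measures $\mu_\theta$, and $\mu_\theta$ is the only relatively invariant measure, up to scalars, that can satisfy \eqref{eqn:restriction} with $q/p' = 1 - \theta$. We say that $\Sigma$ is \emph{balanced} if $\Delta$ is constant on it. In that case every $\mu_\theta$ is the invariant measure. Closed hypersurface orbits of reductive subgroups of $\SL(X)$ are balanced (Example \ref{eg:reductive}).

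Let $\theta_\Omega$ be the first positive pole of
\[ t \longmapsto \int_{x \in \Omega, \; |x| \leq 1} \Delta(x)^{-t} \dd x. \]
Our main result (Theorem \ref{prop:restriction}) is as follows, for all $2 \leq q < \infty$.
\begin{itemize}
	\item The estimate \eqref{eqn:restriction} holds for $\mu_\theta$ when $\frac{2}{n+1} \leq \theta < \theta_\Omega$. It fails when $\theta < \frac{2}{n+1}$ or $\theta > \theta_\Omega$.
	\item For balanced $\Sigma$, it holds at $\theta = \theta_\Omega$ if and only if the pole is simple.
\end{itemize}
This settles the first problem for $q \geq 2$ in the prehomogeneous setting. Moreover, one always has $\theta_\Omega > \frac{2}{n+1}$, and $\mu_{2/(n+1)}$ is the affine surface measure. Hence the second problem has a positive answer for every such $\Sigma$ (Corollary \ref{prop:affine}).

We also obtain convolution estimates, Strichartz estimates, and an extension of the uniform Sobolev inequality of Kenig--Ruiz--Sogge \cite{KRS87} to non-elliptic operators of higher order, with a spectral parameter as the lower order term.

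The range $q < 2$, which contains the restriction conjecture, is not treated. For unbalanced $\Sigma$, the single value $\theta = \theta_\Omega$ is left undecided.

\subsection{On the proof}
Write $\Sigma = \{F = 1\}$. By Mellin inversion, $\mu_\theta$ is an integral over $w$ of the zeta distributions $Z_{\theta, w} = \Delta^{-\theta} F^w$. For imaginary $w$, the distribution $Z_{z,w}$ is a bounded function when $\Re(z) = 0$. By Sato's functional equation, its Fourier transform is a bounded function when $\Re(z) = 1$, away from poles. This suggests Stein's interpolation in $z$.

The difficulty is that $Z_{z,w}$ has poles between these two lines, often of high order. If $P(z,w)$ is the polynomial clearing them, we insert the factor
\[ \frac{P(z,w)}{P(\theta,w)} \]
into the Mellin integral. It equals $1$ at $z = \theta$, and it keeps the poles in $w$ where they are at $z = \theta$. Only the first pole then matters. No explicit formula for the $\gamma$-factors is needed, since stationary phase gives their behavior at infinity.

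\subsection*{Organization}
In \S\ref{sec:PVS}, we set up the geometry. The results are stated in \S\ref{sec:results} and illustrated in \S\ref{sec:examples}. The zeta integrals and the analytic family are studied in \S\S\ref{sec:zeta}---\ref{sec:family}. The proofs are completed in \S\S\ref{sec:pf-restriction}---\ref{sec:pf-Sobolev}.

\subsection*{Conventions}
The space $X$ has dimension $n \geq 2$ and dual $\check{X}$. We fix a Euclidean structure, and write $B_R$ for the ball of radius $R$ about $0$. Groups act on the left.

Fourier transforms have kernel $e^{-2\pi i \lrangle{x,y}}$. For a tempered distribution $m$ on $X$ and $u \in \Schw(\check{X})$, the inverse Fourier transform of $m\hat{u}$ is denoted by $m(D)u$. The exponent conjugate to $p$ is $p'$.

For a function $h$ on an interval, $\|h\|_{\BV}$ is the sum of $\sup|h|$ and the total variation of $h$. This norm is submultiplicative.

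\section{Prehomogeneous hypersurfaces}\label{sec:PVS}

Let $G$ be a connected linear algebraic $\R$-group acting on $X$ through $\rho$, with a Zariski-open orbit $X^+$. Put $\partial X := X \smallsetminus X^+$. Let $f_1, \ldots, f_r \in \R[X]$ be the basic relative invariants over $\R$; every real rational relative invariant is a monomial in them, up to a constant. See \cite{Ki03, Sa82} for these notions.

\begin{hypothesis}\label{hyp:main}
	We assume that $\partial X$ is a hypersurface, and fix
	\begin{itemize}
		\item a connected component $\Omega$ of $X^+(\R)$;
		\item a function $F = C \prod_i |f_i|^{\lambda_i}$, with $C > 0$ and $\lambda_i \in \R$, which is homogeneous of degree $1$ and such that $\Hess \log F$ is invertible on $X^+(\R)$.
	\end{itemize}
	We set $\Sigma := \{x \in \Omega : F(x) = 1\}$.
\end{hypothesis}

Any nonzero degree can be normalized to $1$ by taking a power of $F$. Invertibility of the Hessian is a Zariski-open condition on $(\lambda_i)_i$, so it holds for some integral exponents. Thus $(G, \rho, X)$ is regular. Define
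\[ \phi := F^{-1} \dd F, \qquad \Delta := \left| \det \Hess \log F \right|^{-1/2}. \]
The determinant here is a real rational relative invariant. We have $\Delta(gx) = |\det\rho(g)| \Delta(x)$, so $\Delta$ is independent of $F$ up to a constant. It is homogeneous of degree $n$, whereas $\phi$ is odd and homogeneous of degree $-1$. Euler's identity gives
\begin{equation}\label{eqn:Euler}
	\lrangle{x, \phi(x)} = 1, \qquad (\Hess \log F)(x) \cdot x = -\phi(x).
\end{equation}

\begin{lemma}\label{prop:dual}
	The dual space has an open orbit $\check{X}^+$, and $\phi: X^+ \to \check{X}^+$ is an isomorphism over $\R$. The functions
	\[ \check{F} := 1/(F \circ \phi^{-1}), \qquad \check{\Delta} := 1/(\Delta \circ \phi^{-1}) \]
	are products of real powers of absolute values of relative invariants, and $\dd \log \check{F} = \phi^{-1}$.
\end{lemma}
\begin{proof}
	The morphism $\phi = \sum_i \lambda_i f_i^{-1} \dd f_i$ is equivariant and \'etale, so its image is an open orbit $\check{X}^+$. For $A \in \mathfrak{g}$, the number $\lrangle{Ax, \phi(x)}$ does not depend on $x$. When $y \in \check{X}^+$, the vectors ${}^t\!A y$ fill $\check{X}$. Hence $y = \phi(x)$ determines $x$, and $\phi$ is an isomorphism. The $f_i \circ \phi^{-1}$ are then relative invariants. For the last assertion, differentiate $\log \check{F} \circ \phi = -\log F$ and use \eqref{eqn:Euler}.
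\end{proof}

\begin{definition}
	For $\theta \in \R$, put $\dd\mu_\theta := \Delta^{-\theta} |\phi|^{-1} \dd\sigma$ on $\Sigma$, viewed as a Borel measure on $X$. We call $\Sigma$ \emph{balanced} if $\Delta/F^n$ is constant. In that case we rescale $F$ so that $\Delta = F^n$, which only dilates $\Sigma$.
\end{definition}

By \eqref{eqn:Euler}, Lebesgue measure on $\Omega = \R_{>0} \cdot \Sigma$ equals $t^{n-1} \dd t \dd\mu_0$. Therefore
\begin{equation}\label{eqn:polar}
	\int_\Omega \Delta^{-\theta} F^w \xi \dd x = \int_0^\infty t^{n(1-\theta) + w} \left( \int_\Sigma \xi(tx) \dd\mu_\theta(x) \right) \frac{\dd t}{t}
\end{equation}
whenever the integrand is non-negative or integrable. The bordered Hessian formula for the curvature and \eqref{eqn:Euler} give $|K| = \Delta^{-2} |\phi|^{-n-1}$, so that
\begin{equation}\label{eqn:affine}
	\dd\mu_{2/(n+1)} = |K|^{1/(n+1)} \dd\sigma.
\end{equation}

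\begin{remark}\label{rem:boxes}
	Suppose that a positive measure $\mu$ satisfies \eqref{eqn:restriction}, and put $\theta := 1 - q/p'$. Taking for $\hat{u}$ the affine transforms of a fixed bump function gives Knapp's condition
	\begin{equation}\label{eqn:boxes}
		\mu(Q) \lesssim \mathrm{vol}(Q)^{1-\theta} \quad \text{for all parallelepipeds } Q.
	\end{equation}
	The stabilizer $H$ of $F$ in $G(\R)^\circ$ is transitive on $\Sigma$. Suppose that $\mu \neq 0$ lives on $\Sigma$ and is relatively invariant under $H$. Applying \eqref{eqn:boxes} to $h^k Q$ for $h \in H$ and $k \in \mathbb{Z}$, we see that its character is $|\det\rho|^{1-\theta}$. Hence $\mu$ is a multiple of $\mu_\theta$.
\end{remark}

\begin{definition}
	Put
	\[ I(t) := \int_{\Omega \cap B_1} \Delta^{-t} \dd x, \qquad \theta_\Omega := \sup\{ t \geq 0 : I(t) < \infty \}. \]
	We say that $\theta_\Omega$ is \emph{simple} if $(\theta_\Omega - t) I(t)$ stays bounded as $t \uparrow \theta_\Omega$.
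\end{definition}

By H\"older's inequality, $I(t) < \infty$ for $0 \leq t < \theta_\Omega$. We shall often use that sufficiently small powers of $F^{\pm 1}$ and $\Delta^{\pm 1}$ are locally integrable on $X$.

\begin{proposition}\label{prop:threshold}
	We have $\frac{2}{n+1} < \theta_\Omega \leq 1$.
\end{proposition}
\begin{proof}
	By homogeneity, $I(1) = \infty$, and for $t < 1$ it suffices to test integrability on $S := (B_2 \smallsetminus B_1) \cap X^+(\R)$.

	Put $J := \Delta^{-2} |\phi|^{-n}$. The map $\phi$ is injective with Jacobian $\Delta^{-2}$, and $\phi(S)$ meets each ray inside an interval $[a, 2a]$. Hence
	\[ \int_S J \dd x = \int_{\phi(S)} |y|^{-n} \dd y < \infty. \]
	Since $J^2$ is a homogeneous rational function, resolution of singularities on the unit sphere makes $J$ locally a monomial times a unit. Integrability is then expressed by finitely many strict inequalities, so $J \in L^{1+\delta}(S)$ for some $\delta > 0$.

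	On almost every line parallel to the $k$-th axis, $\partial_k f_i / f_i$ is a sum of at most $\deg f_i$ terms $(x_k - a)^{-1}$ with $a \in \CC$. Thus $|\phi|^b$ is integrable on $S$ for all $0 < b < 1$. By H\"older's inequality, $\Delta^{-t} = J^{t/2} |\phi|^{nt/2}$ is integrable on $S$ when $\frac{t}{2(1+\delta)} + \frac{nt}{2} < 1$. This holds for some $t$ with $\frac{2}{n+1} < t < 1$.
\end{proof}

\section{Statement of the results}\label{sec:results}

We keep Hypothesis \ref{hyp:main}.

\begin{definition}\label{def:admissible}
	A real number $\theta$ is \emph{admissible} if either
	\begin{enumerate}
		\item[(A)] $\frac{2}{n+1} \leq \theta < \theta_\Omega$, or
		\item[(B)] $\Sigma$ is balanced, $\theta = \theta_\Omega$, and $\theta_\Omega$ is simple.
	\end{enumerate}
\end{definition}

\begin{theorem}\label{prop:restriction}
	Let $1 \leq p \leq \infty$, $2 \leq q < \infty$ and $\theta := 1 - q/p'$. Assume that $\Sigma$ is balanced or that $\theta \neq \theta_\Omega$. Then
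	\[ \|\hat{u}\|_{L^q(\mu_\theta)} \lesssim \|u\|_p, \quad u \in \Schw(\check{X}) \]
	holds if and only if $\theta$ is admissible.
\end{theorem}

\begin{theorem}\label{prop:convolution}
	Let $1 \leq p \leq 2$ and $\theta := 2/p'$. Assume that $\Sigma$ is balanced or that $\theta \neq \theta_\Omega$. Then
	\[ \| \mu_\theta * \xi \|_{p'} \lesssim \|\xi\|_p, \quad \xi \in \Schw(X) \]
	holds if and only if $\theta$ is admissible.
\end{theorem}

For convolution at the exponent $\theta = \frac{2}{n+1}$, there are general results of Oberlin \cite{Ob00} and Gressman \cite{Gr13}.

\begin{corollary}\label{prop:affine}
	For every $\Sigma$ as in Hypothesis \ref{hyp:main},
	\[ \left( \int_\Sigma |\hat{u}|^2 |K|^{\frac{1}{n+1}} \dd\sigma \right)^{1/2} \lesssim \|u\|_{\frac{2(n+1)}{n+3}}. \]
\end{corollary}
\begin{proof}
	Combine Theorem \ref{prop:restriction} with \eqref{eqn:affine} and Proposition \ref{prop:threshold}.
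\end{proof}

In the next two statements, $f \in \R[X]$ is a relative invariant of degree $d \geq 2$ such that $F = |f|^{1/d}$ satisfies Hypothesis \ref{hyp:main}.

\begin{corollary}\label{prop:Strichartz}
	Let $\frac{2}{n+2} \leq \theta < \min_\Omega \theta_\Omega$ and $W := \Delta^{-\theta/2} |f|^{(1-\theta)/2}$. Then
	\[ \left\| W(D) e^{2\pi i t f(D)} u \right\|_{L^{2/(1-\theta)}(\check{X} \times \R)} \lesssim \|u\|_2 \]
	for all $u$ with $\hat{u} \in C^\infty_c(X^+(\R))$. For $\theta = \frac{2}{n+2}$, the weight $W$ is a multiple of $|\det\Hess f|^{1/(2n+4)}$.
\end{corollary}
\begin{proof}
	Let $G \times \mathbb{G}_{\mathrm{m}}$ act on $X \oplus \R$. The function $(|f(x)|/|x_0|)^{1/(d-1)}$ satisfies Hypothesis \ref{hyp:main}, with $\Delta$ replaced by a multiple of $\Delta(x)|x_0|$. On the component of $\Omega \times \R^\times$ where $x_0 f(x) > 0$, its level set is the graph of $f$ and the critical exponent is $\theta_\Omega$. The measure $\mu_\theta$ is a multiple of $W^2 \dd x$. Now dualize Theorem \ref{prop:restriction} with $q = 2$, and sum over the finitely many $\Omega$. The last assertion follows from $\det\Hess f = (1-d) f^n \det\Hess\log|f|$.
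\end{proof}

The weight $|\det\Hess f|^{1/(2n+4)}$ is that of Kenig--Ponce--Vega \cite{KPV91}. Next, let $b_f$ be the Bernstein--Sato polynomial of $f$.

\begin{theorem}\label{prop:Sobolev}
	Assume that $\Delta / |f|^{n/d}$ is constant, that $d < n$, and that all roots of $b_f(s)/(s+1)$ are $< -1$. Let $1 \leq p \leq 2$ and $\theta := \frac{1}{p} - \frac{1}{p'}$. Then
	\[ \|u\|_{p'} \leq C |\zeta|^{\frac{n\theta}{d} - 1} \left\| (f(D) - \zeta) u \right\|_p, \quad u \in \Schw(\check{X}), \; \zeta \in \CC^\times \]
	holds with $C$ independent of $u$ and $\zeta$ if and only if $\frac{2}{n+1} \leq \theta \leq \frac{d}{n}$.
\end{theorem}

Theorems \ref{prop:restriction} and \ref{prop:convolution} are proved in \S\ref{sec:pf-restriction}, and Theorem \ref{prop:Sobolev} in \S\ref{sec:pf-Sobolev}.

\section{Examples}\label{sec:examples}

\begin{example}[Closed orbits]\label{eg:reductive}
	Let $H \subset \SL(X)$ be a connected reductive $\R$-group, and let $x$ be a real point whose complex orbit $Hx$ is closed of codimension one. There is a real homogeneous $H$-invariant $f$ of degree $d > 0$ with $f(x) \neq 0$. Hence $G := H \times \mathbb{G}_{\mathrm{m}}$ has an open orbit.

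	Each irreducible component of a nonzero level set of $f$ is $H$-stable and meets the open orbit, so it is a dilate of $Hx$. Thus $X^+ = \{f \neq 0\}$, and $\Hess\log f$ is invertible there by \cite[\S 2.3]{Ki03}. The functions $\Delta$ and $|f|^{n/d}$ have the same character. Therefore $H(\R)^\circ x$ is a balanced hypersurface, and Theorems \ref{prop:restriction} and \ref{prop:convolution} apply to its invariant measure with no exponent excluded.
\end{example}

Table \ref{tab:examples} lists some balanced cases, with $F = |f|^{1/d}$ and $k \geq 2$. The last column gives the lower bound on $p$ in \eqref{eqn:restriction} for $q=2$. The upper bound is always $p \leq \frac{2(n+1)}{n+3}$.

\begin{table}[h]\centering
	\[\def\arraystretch{1.4}
	\begin{array}{c|c|c|c}
		X & f & \theta_\Omega & \text{lower bound} \\ \hline
		\R^n, \; n \geq 3 & \text{indefinite quadratic form} & \frac{2}{n} & p \geq \frac{2n}{n+2} \\
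		\mathrm{M}_k(\R) & \text{determinant} & \frac{1}{k} & p \geq \frac{2k}{k+1} \\
		\Sym^2 \R^k & \text{determinant} & \frac{2}{k+1} & p \geq \frac{2(k+1)}{k+3} \\
		\wedge^2 \R^{2k} & \text{Pfaffian} & \frac{1}{2k-1} & p \geq \frac{2k-1}{k} \\
		\R^2 \otimes \R^2 \otimes \R^2 & \text{hyperdeterminant} & \frac{1}{2} & p \geq \frac{4}{3} \\
		\R^{27} & \text{cubic of split } \mathrm{E}_6 & \frac{1}{9} & p \geq \frac{9}{5} \\
		\R^{56} & \text{quartic of split } \mathrm{E}_7 & \frac{1}{14} & p \geq \frac{28}{15} \\ \hline
		\Sym^3 \R^2 & \text{discriminant} & \frac{5}{6} & p \geq \frac{12}{11} \\
		\R^n & x_1 \cdots x_n & 1 & p > 1
	\end{array}\]
	\caption{Sharp ranges for the invariant measure}
	\label{tab:examples}
\end{table}

Let us justify the entries. By Landau's lemma, $-n\theta_\Omega/d$ is the first pole of the distribution $\mathbf{1}_\Omega |f|^s$.

In the first seven rows, all roots of $b_f(s)/(s+1)$ are $< -1$; see the appendix of \cite{Ki03}. So there is no pole to the right of $-1$, and at most a simple pole at $-1$. Since $f$ is reduced and changes sign, the boundary of each $\Omega$ contains a smooth point of $\{f=0\}$. Hence the pole does occur, and $\theta_\Omega = d/n$.

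For binary cubics, $b_f(s)$ divides $(s+1)^2 (s + \frac{5}{6})(s + \frac{7}{6})$. Near the cube of a nonzero linear form, $f$ is a unit times $a^3 + b^2$ in suitable coordinates. This produces a pole at $-\frac{5}{6}$ for both components, and it is simple. In the last row the first pole has order $n$. These two rows show that the exponent $d/n$ predicted by scaling can be wrong, and that the endpoint can fail.

\begin{example}[Cayley's operator]
	On $\mathrm{M}_k(\R)$ with $k \geq 2$, the function $\Delta$ is a multiple of $|\det|^k$. Corollary \ref{prop:Strichartz} with $\theta = \frac{1}{k+1}$ and Theorem \ref{prop:Sobolev} with $\theta = \frac{1}{k}$ give
	\begin{gather*}
		\left\| e^{it\det(D)} u \right\|_{L^{2 + 2/k}(\mathrm{M}_k(\R) \times \R)} \lesssim \|u\|_2, \\
		\|u\|_{\frac{2k}{k-1}} \lesssim \left\| (\det(D) - \zeta) u \right\|_{\frac{2k}{k+1}} \quad \text{uniformly in } \zeta \in \CC.
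	\end{gather*}
\end{example}

\section{Zeta integrals and \texorpdfstring{$\gamma$}{gamma}-factors}\label{sec:zeta}

Fix a locally constant function $c$ on $X^+(\R)$, and define
\[ Z_{z,w}(\xi) := \int_{X^+(\R)} c \, \Delta^{-z} F^w \xi \dd x, \quad \xi \in \Schw(X). \]
The set of $(\Re(z), \Re(w))$ for which this converges absolutely is convex, and contains a neighborhood of $(0,0)$. The distribution $Z_{z,w}$ is homogeneous of degree $w - nz$. Consider the tubes
\[ \mathcal{T} := \{ -1 < \Re(z) < 2, \; |\Re(w)| < 1 \}, \quad \mathcal{T}_0 := \{ 0 \leq \Re(z) \leq 1, \; |\Re(w)| \leq \tfrac{1}{2} \}. \]

\begin{proposition}[cf.\ \cite{At70, BG69}]\label{prop:continuation}
	There is a product $P(z,w)$ of real affine forms such that $\tilde{Z}_{z,w} := P(z,w) Z_{z,w}$ extends to a holomorphic family of tempered distributions on $\mathcal{T}$. Choose $P$ of minimal degree. Then:
	\begin{enumerate}
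		\item[(i)] $P$ does not vanish at any point of $\mathcal{T}$ near which $Z$ is holomorphic;
		\item[(ii)] for every $k$, there are $A$ and a continuous seminorm $\nu$ on $\Schw(X)$ such that
		\[ |\tilde{Z}_{z,w}(\xi)| \leq (1+|z|)^A (1+|w|)^{-k} \nu(\xi), \quad (z,w) \in \mathcal{T}_0. \]
	\end{enumerate}
\end{proposition}
\begin{proof}
	Pass to polar coordinates, and resolve the singularities of $\prod_i f_i$ on the unit sphere. The integral becomes a finite sum of integrals over orthants, on each of which $c$ is constant. Each integrand is a monomial whose exponents are real affine forms in $(z,w)$, times complex powers of positive units, times a smooth function. Integration by parts in each variable, including the radial one, gives the continuation. It also gives a bound $(1+|z|+|w|)^A \nu(\xi)$ on $\mathcal{T}$ once the denominators are cleared. By the maximum principle, such a bound survives on $\mathcal{T}_0$ when superfluous factors are removed.

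	Suppose a factor of $P$ vanishes at a point near which $Z$ is holomorphic. Its zero set in $\mathcal{T}$ is convex, so $\tilde{Z}$ vanishes on the whole of that set. The factor can then be removed. This proves (i).

	If $E$ is the Euler vector field, then $\tilde{Z}_{z,w}(E\xi) = -(n(1-z) + w) \tilde{Z}_{z,w}(\xi)$. Iterating this proves (ii) for $|w| \geq 2n|1-z| + 1$. For the other $w$, it follows from the bound above.
\end{proof}

In the balanced case, $Z_{z,w} = cF^{w-nz}$. Then $P$ is a polynomial in $w - nz$, whose zeros are the poles of $Z$ in $\mathcal{T}$, counted with their orders. In general we put
\[ \ell := \deg_w P. \]

Let $\check{\Omega}_1, \ldots, \check{\Omega}_N$ be the connected components of $\check{X}^+(\R)$. The distributions $\mathbf{1}_{\check{\Omega}_j} \check{\Delta}^{z-1} \check{F}^{-w}$ are locally integrable functions for $(\Re(z), \Re(w))$ near $(1,0)$, and they continue meromorphically in the same way.

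\begin{theorem}[M.\ Sato--Shintani \cite{SS74}, F.\ Sato {\cite[Theorem 1]{Sa82}}]\label{prop:LFE}
	There are meromorphic functions $\gamma_j(z,w)$ such that
	\[ \widehat{Z_{z,w}} = \sum_{j=1}^N \gamma_j(z,w) \, \mathbf{1}_{\check{\Omega}_j} \check{\Delta}^{z-1} \check{F}^{-w} \]
	as meromorphic families of tempered distributions on $\check{X}$.
\end{theorem}

In \cite{Sa82}, this is proved for $\prod_i |f_i|^{s_i}$ with $(s_i)_i \in \CC^r$, on any regular prehomogeneous vector space over $\R$ whose singular set is a hypersurface. It may be specialized to our family, since the zeta distributions on the two sides are holomorphic near $(0,0)$ and $(1,0)$ respectively.

Choose $\psi \in C^\infty_c(\check{\Omega}_j)$ of integral $1$. Testing the functional equation gives
\begin{equation}\label{eqn:gamma}
	\tilde{\gamma}_j(z,w) := P(z,w) \gamma_j(z,w) = \tilde{Z}_{z,w}\left( \bigl( \psi \check{\Delta}^{1-z} \check{F}^{w} \bigr)^{\wedge} \right).
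\end{equation}
Hence $\tilde{\gamma}_j$ is holomorphic on $\mathcal{T}$, with polynomial growth on $\mathcal{T}_0$. We need its oscillation as well.

\begin{lemma}\label{prop:gamma-asymptotics}
	For $\Re(z) = 1$ and real $\tau$ with $|\tau| \geq 1$, write
	\[ \tilde{\gamma}_j(z, i\tau) = \exp\left( i\tau \log \frac{|\tau|}{2\pi e} \right) g_z(\tau). \]
	Then $|g_z(\tau)| + |\tau g'_z(\tau)| \lesssim (1+|z|)^A |\tau|^{\ell - n/2}$ for some $A$.
\end{lemma}
\begin{proof}
	Let $\pm$ be the sign of $\tau$. In this proof, constants may grow polynomially in $|z|$. By \eqref{eqn:gamma} and homogeneity,
	\begin{gather*}
		\tilde{\gamma}_j(z, i\tau) = \left( \frac{|\tau|}{2\pi} \right)^{n(1-z) + i\tau} \tilde{Z}_{z,i\tau}(\xi_\tau), \\
		\xi_\tau(x) := \int \psi(y) \check{\Delta}(y)^{1-z} e^{i\tau (\log \check{F}(y) \mp \lrangle{x,y})} \dd y.
	\end{gather*}
	Take $\chi \in C^\infty_c(X^+(\R))$ equal to $1$ near $\pm\phi^{-1}(\operatorname{supp} \psi)$.

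	By Lemma \ref{prop:dual}, the gradient of the phase in $y$ is $\phi^{-1}(y) \mp x$. Its norm is $\gtrsim 1 + |x|$ on the support of $1 - \chi$. Integrating by parts, $(1-\chi)\xi_\tau$ and its derivative in $\tau$ are $O(|\tau|^{-k})$ in $\Schw(X)$ for all $k$. By Proposition \ref{prop:continuation} and Cauchy's estimate in $w$, the number $\tilde{Z}_{z,i\tau}((1-\chi)\xi_\tau)$ and its derivative are $O(|\tau|^{-k})$ too.

	The remaining term $\tilde{Z}_{z,i\tau}(\chi\xi_\tau)$ equals
	\[ P(z,i\tau) \iint (\chi c \Delta^{-z})(x) \, (\psi\check{\Delta}^{1-z})(y) \, e^{i\tau(\log F(x) + \log\check{F}(y) \mp \lrangle{x,y})} \dd x \dd y. \]
	Fix $y$. The phase has the unique critical point $x = \pm\phi^{-1}(y)$, which is non-degenerate. Since $F$ is even, \eqref{eqn:Euler} shows that the critical value is $-1$, whatever $y$ is. By stationary phase with parameters \cite[\S 1.1]{So17}, the integral in $x$ is $e^{-i\tau}$ times a symbol of order $-n/2$ in $\tau$, uniformly in $y \in \operatorname{supp}\psi$. Finally, $P(z,i\tau) |\tau|^{n(1-z)}$ is a symbol of order $\ell$.
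\end{proof}

\section{An analytic family}\label{sec:family}

We keep the notation of \S\ref{sec:zeta}. Let $0 < \epsilon < \frac{1}{4}$ be any number so small that $F^{\pm 2\epsilon}$ and $\check{F}^{\pm 2\epsilon}$ are locally integrable.

\begin{definition}\label{def:amplitude}
	An \emph{amplitude} is a function
	\[ a(w) = a_{-1} \frac{e^{w^2}}{w} + a_0(w), \quad a_{-1} \in \CC, \]
	where $a_0$ is holomorphic near the strip $0 \leq \Re(w) \leq \epsilon$, has polynomial growth on it, and $h(\tau) := (1+i\tau)^\ell a_0(i\tau)$ has bounded variation on $\R$. We put $\|a\| := |a_{-1}| + \|h\|_{\BV}$.
\end{definition}

\begin{proposition}\label{prop:multiplier}
	Let $\frac{2}{n+1} \leq \theta < 1$. For an amplitude $a$, define the tempered distribution
	\[ m := \frac{1}{2\pi i} \int_{\Re(w) = \epsilon} \tilde{Z}_{\theta, w} \, a(w) \dd w. \]
	Then, with constants independent of $a$,
	\[ \|m(D)u\|_{\frac{2}{1-\theta}} \lesssim \|a\| \, \|u\|_{\frac{2}{1+\theta}}, \qquad \|m * \xi\|_{\frac{2}{\theta}} \lesssim \|a\| \, \|\xi\|_{\frac{2}{2-\theta}}. \]
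\end{proposition}

We begin with some reductions. Normalize $\|a\| \leq 1$. Replacing $a_0$ by $e^{\delta w^2} a_0$ multiplies $\|a\|$ by at most $3$, and the resulting distributions tend to $m$ as $\delta \downarrow 0$. So we may assume that $a_0$ has Gaussian decay, provided that our bounds depend only on $\|a\|$. This justifies the uses of Fubini's theorem and the contour shifts below.

For $0 \leq \Re(z) \leq 1$, put
\[ m_z := \frac{z}{\theta} \cdot \frac{1}{2\pi i} \int_{\Re(w) = \epsilon} \tilde{Z}_{z,w} \, a(w) \, (1+w)^{\frac{z}{\theta} - 1} \dd w. \]
Then $m_\theta = m$. By Proposition \ref{prop:continuation}, $m_z(\xi)$ is continuous on the strip and holomorphic inside, and it is bounded by $e^{C|\Im(z)|}$ times a Schwartz seminorm of $\xi$. In the next two lemmas, $O_z(\cdot)$ allows an implied constant of the form $Ce^{C|\Im(z)|}$.

\begin{lemma}\label{prop:left}
	For $\Re(z) = 0$, we have $\|m_z\|_\infty = O_z(1)$.
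\end{lemma}
\begin{proof}
	Write $z/\theta = i\eta$; we may assume $\eta \neq 0$. The distribution $m_z$ is the function $i\eta \, c \, \Delta^{-z} U(\log F)$, where
	\[ U(t) := \frac{1}{2\pi i} \int_{\Re(w) = \epsilon} e^{wt} P(z,w) a(w) (1+w)^{-1+i\eta} \dd w. \]
	As $|\Delta^{-z}| = 1$, we must bound $\eta U(t)$ uniformly in $t \in \R$.

	Consider first the contribution of $e^{w^2}/w$. If $t \leq 0$, then $|e^{wt}| \leq 1$ on the contour, and the integral is $O_z(1)$. If $t > 0$, move the contour to $\Re(w) = -\epsilon$. The new integral is $O_z(1)$, and so is the residue $P(z,0)$.

	For $a_0$, move the contour to $w = i\tau$. The range $|\tau| \leq 1$ contributes $O_z(1)$. For $\tau \geq 1$, the integrand is $e^{i\tau t} \tau^{-1+i\eta}$ times
	\[ \frac{P(z,i\tau)}{(1+i\tau)^\ell} \cdot (i + \tau^{-1})^{-1+i\eta} \cdot h(\tau), \]
	and each of these three factors has $\BV$-norm $O_z(1)$ on $[1,\infty)$. By partial integration, it suffices to show that
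	\[ \left| \int_1^T e^{i\tau t} \tau^{-1+i\eta} \dd\tau \right| \lesssim 1 + |\eta| + |\eta|^{-1} \]
	uniformly in $t$ and $T$. Where $\tau|t| \leq 1$, replace $e^{i\tau t}$ by $1$: the error is at most $1$, and the main term is at most $2/|\eta|$. Where $\tau|t| \geq 1$, one integration by parts gives $O(1+|\eta|)$. The range $\tau \leq -1$ is treated in the same way.
\end{proof}

\begin{lemma}\label{prop:right}
	For $\Re(z) = 1$, we have $\|\widehat{m_z}\|_\infty = O_z(1)$.
\end{lemma}
\begin{proof}
	By Theorem \ref{prop:LFE} and the choice of $\epsilon$, the distribution $\widehat{m_z}$ is a locally integrable function. On $\check{\Omega}_j$ it equals $\frac{z}{\theta} \check{\Delta}^{z-1} V_j(\log\check{F})$, where
	\[ V_j(t) := \frac{1}{2\pi i} \int_{\Re(w) = \epsilon} e^{-wt} \tilde{\gamma}_j(z,w) a(w) (1+w)^{\frac{z}{\theta} - 1} \dd w. \]
	We must bound $V_j(t)$ uniformly in $t$. Since $\tilde{\gamma}_j$ is holomorphic with polynomial growth on $\mathcal{T}_0$, the term $e^{w^2}/w$ is treated as in Lemma \ref{prop:left}, with $-t$ in place of $t$.

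	For $a_0$, move the contour to $w = i\tau$. The range $|\tau| \leq 1$ contributes $O_z(1)$. For $\tau \geq 1$, the integrand is $e^{i\Phi(\tau)} A(\tau)$, with
	\[ \Phi(\tau) := \tau \log\frac{\tau}{2\pi e} - t\tau, \qquad A(\tau) := g_z(\tau) h(\tau) (1+i\tau)^{\frac{z}{\theta} - 1 - \ell}. \]
	By Lemma \ref{prop:gamma-asymptotics} and $\frac{1}{\theta} \leq \frac{n+1}{2}$, on each interval $[R, 2R]$ with $R = 1, 2, 4, \ldots$ we have
	\[ \|A\|_{\BV} = O_z\bigl( R^{\frac{1}{\theta} - 1 - \frac{n}{2}} \bigr) = O_z\bigl( R^{-1/2} \bigr). \]

	Now apply van der Corput's lemma \cite[Chapter VIII, \S 1.2]{St93}. Since $\Phi''(\tau) = 1/\tau$, each interval contributes $O_z(1)$. The function $\Phi'(\tau) = \log\frac{\tau}{2\pi} - t$ is monotone, and $|\Phi'| \geq 1$ on all but at most four of the intervals. Each of the others therefore contributes $O_z(R^{-1/2})$. The total is $O_z(1)$. The range $\tau \leq -1$ is treated in the same way.
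\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:multiplier}]
	By the two lemmas, $m_z(D)$ maps $L^2$ to $L^2$ for $\Re(z) = 0$, and $L^1$ to $L^\infty$ for $\Re(z) = 1$, with norms $O_z(1)$. Stein's interpolation theorem \cite{St56} gives the first estimate at $z = \theta$. Convolution with $m_z$ has the same bounds with the two lines exchanged, which gives the second.

	To have operators defined on compactly supported simple functions, one first composes on both sides with convolution by a smooth, compactly supported probability density. This does not increase the boundary norms. One then lets the density tend to the Dirac measure.
\end{proof}

\section{Proofs of the restriction and convolution theorems}\label{sec:pf-restriction}

Take $c = \mathbf{1}_\Omega$ in this section.

\begin{lemma}\label{prop:necessity}
	Assume that $\Sigma$ is balanced or that $\theta \neq \theta_\Omega$. If $\mu_\theta$ satisfies \eqref{eqn:boxes}, then $\theta$ is admissible.
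\end{lemma}
\begin{proof}
	Boxes of size $\delta \times \cdots \times \delta \times C\delta^2$, tangent to $\Sigma$ at a fixed point, give $\delta^{n-1} \lesssim \delta^{(n+1)(1-\theta)}$. Hence $\theta \geq \frac{2}{n+1}$.

	Cubes centered at the origin give $\mu_\theta(B_R) \lesssim R^{n(1-\theta)}$ for all $R > 0$. Put $F_* := \min(F, F^{-1})$. By \eqref{eqn:polar}, for every $\delta > 0$,
	\begin{equation}\label{eqn:simple}
		\int_{\Omega \cap B_1} \Delta^{-\theta} F_*^\delta \dd x = \int_0^\infty \min(t,t^{-1})^\delta \, t^{n(1-\theta)} \mu_\theta(B_{1/t}) \frac{\dd t}{t} \lesssim \frac{1}{\delta}.
	\end{equation}
	Let $0 < \theta' < \theta$. Write $\Delta^{-\theta'} = (\Delta^{-\theta} F_*^\delta)^{\theta'/\theta} F_*^{-\delta\theta'/\theta}$, and apply H\"older's inequality with $\delta$ small. This gives $I(\theta') < \infty$. Hence $\theta \leq \theta_\Omega$.

	Finally, suppose that $\Delta = F^n$ and $\theta = \theta_\Omega$. For small $\delta$, the function $\Delta^{-\theta + \delta/n}$ equals $\Delta^{-\theta} F_*^\delta$ where $F \leq 1$, and is at most $1$ elsewhere. So \eqref{eqn:simple} gives $I(\theta - \delta/n) \lesssim 1/\delta$, and $\theta_\Omega$ is simple.
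\end{proof}

\begin{lemma}\label{prop:Mellin}
	Let $\theta < 1$ be admissible. For small $\epsilon$, the function $a(w) := P(\theta,w)^{-1}$ is an amplitude, and the corresponding distribution $m$ equals $\mu_\theta$.
\end{lemma}
\begin{proof}
	In case (A) of Definition \ref{def:admissible}, H\"older's inequality shows that the zeta integral converges near $(\theta, 0)$. Hence $P(\theta, 0) \neq 0$ by Proposition \ref{prop:continuation} (i).

	In case (B), we have $Z_{\theta,w} = \mathbf{1}_\Omega \Delta^{-\theta + w/n}$, which converges for small $\Re(w) > 0$. Simplicity and homogeneity give $Z_{\theta,w}(\xi) = O(1/w)$ as $w \downarrow 0$, for every $\xi \in \Schw(X)$. Hence $P(\theta, w)$ has at most a simple zero at $w=0$.

	In both cases $P(\theta, \cdot)$ has degree $\ell$ and only real roots. Choose $\epsilon$ so that it has no root in $(0,\epsilon]$, and so that the zeta integral converges near $(\theta, \epsilon)$. The rational function $(1+w)^\ell a(w)$ is regular at infinity, so $a$ is an amplitude.

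	Apply \eqref{eqn:polar} with $\xi = \mathbf{1}_{B_1}$ and $w = \epsilon$. Since $\mu_\theta(B_R)$ increases with $R$, we get $\mu_\theta(B_R) \lesssim R^{n(1-\theta)+\epsilon}$. Thus $\mu_\theta$ is tempered, and for $\xi \in \Schw(X)$ the inner integral in \eqref{eqn:polar} is continuous in $t$. By Proposition \ref{prop:continuation} (ii), $Z_{\theta,w}(\xi)$ is integrable on $\Re(w) = \epsilon$. Mellin inversion at $t=1$ now gives
	\[ \mu_\theta(\xi) = \frac{1}{2\pi i} \int_{\Re(w) = \epsilon} Z_{\theta,w}(\xi) \dd w = m(\xi). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorems \ref{prop:restriction} and \ref{prop:convolution}]
	The restriction estimate implies \eqref{eqn:boxes} by Remark \ref{rem:boxes}. So does the convolution estimate. Indeed, let $\xi \geq 0$ be an affine transform of a fixed bump function, with $\xi \geq 1$ on $Q - Q$ and $\|\xi\|_p \lesssim \mathrm{vol}(Q)^{1/p}$. Then $\mu_\theta * \xi \geq \mu_\theta(Q)$ on $Q$, whence
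	\[ \mu_\theta(Q) \lesssim \mathrm{vol}(Q)^{\frac{1}{p} - \frac{1}{p'}} = \mathrm{vol}(Q)^{1-\theta}. \]
	Necessity in both theorems follows from Lemma \ref{prop:necessity}.

	Conversely, let $\theta < 1$ be admissible. Lemma \ref{prop:Mellin} and Proposition \ref{prop:multiplier} give the convolution estimate, as well as
	\[ \int |\hat{u}|^2 \dd\mu_\theta = \int \mu_\theta(D)u \cdot \overline{u} \dd y \lesssim \|u\|^2_{\frac{2}{1+\theta}}. \]
	This is the restriction estimate for $q=2$. Interpolation with the trivial bound $L^1 \to L^\infty(\mu_\theta)$ gives all $q \geq 2$ with $q/p' = 1-\theta$.

	If $\theta = 1$ is admissible, we are in case (B). For $t < 1$ and $R > 0$, formula \eqref{eqn:polar} gives
	\[ n(1-t) I(t) \geq R^{-n(1-t)} \mu_1(B_R). \]
	Letting $t \uparrow 1$ and then $R \to \infty$, we see that $\mu_1$ is finite. The required estimates, $L^1 \to L^q(\mu_1)$ for restriction and $L^2 \to L^2$ for convolution, are then trivial.
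\end{proof}

\section{Proof of the uniform Sobolev inequality}\label{sec:pf-Sobolev}

We work under the assumptions of Theorem \ref{prop:Sobolev}. After multiplying $f$ by a constant, we have $\Delta = F^n$ with $F = |f|^{1/d}$. Thus
\[ Z_{z,w} = c \, |f|^{(w - nz)/d}. \]
We use $c = 1$ and $c = \sgn f$, and denote the corresponding polynomials $P$ by $P_0$ and $P_1$.

\begin{lemma}\label{prop:parity}
	On $\Re(s) \geq -1$, the family $\sgn(f) |f|^s$ is holomorphic, and $|f|^s$ is holomorphic except for a pole of order at most one at $s=-1$.
\end{lemma}
\begin{proof}
	Let $L(s)$ be a differential operator, with coefficients polynomial in $s$ and $x$, such that $L(s) f^{s+1} = b_f(s) f^s$. For large $\Re(s)$, and hence for all $s$,
	\[ b_f(s) |f|^s = L(s) \bigl( \sgn(f) |f|^{s+1} \bigr), \qquad b_f(s) \sgn(f) |f|^s = L(s) |f|^{s+1}. \]
	The right-hand sides are holomorphic near $\Re(s) \geq -1$, where $b_f$ has only the simple root $-1$. At $s=-1$, the second one equals $L(-1) 1 = 0$.
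\end{proof}

\begin{proof}[Proof of Theorem \ref{prop:Sobolev}]
	Let $\frac{2}{n+1} \leq \theta \leq \frac{d}{n}$. By dilation and continuity, we may assume that $|\zeta| = 1$ and $\zeta \notin \R$. Write $-\zeta^2 = \omega^2$, with $\omega = e^{i\alpha}$ and $|\alpha| < \frac{\pi}{2}$. Then
	\[ \frac{1}{f - \zeta} = \zeta \cdot \frac{1}{f^2 + \omega^2} + \frac{f}{f^2 + \omega^2}. \]
	Put
	\[ M_0(s) := -\frac{\pi \omega^{-s-2}}{2\sin(\pi s/2)}, \qquad M_1(s) := \frac{\pi \omega^{-s-1}}{2\cos(\pi s/2)}. \]
	For $j = 0,1$ and $-1 < s_0 < 0$, Mellin inversion of the beta integral gives
	\[ \frac{f^j}{f^2 + \omega^2} = \frac{1}{2\pi i} \int_{\Re(s) = s_0} (\sgn f)^j |f|^s M_j(s) \dd s. \]
	This holds for tempered distributions by Fubini's theorem when $s_0$ is near $0$. It extends to all $s_0 \in (-1,0)$ by Lemma \ref{prop:parity} and a contour shift.

	Substitute $s = (w - n\theta)/d$. For small $\epsilon$, the right-hand side becomes the distribution $m$ of Proposition \ref{prop:multiplier}, with $c = (\sgn f)^j$ and
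	\[ a(w) = \frac{M_j\bigl( (w - n\theta)/d \bigr)}{d \cdot P_j(\theta, w)}. \]
	Since $0 < n\theta/d \leq 1$, the only possible pole of $a$ in $0 \leq \Re(w) \leq \epsilon$ is at $w=0$, and it requires $\theta = d/n$. It is at most simple by Lemma \ref{prop:parity}: for $j=0$ it can only come from $P_0$, and for $j=1$ only from $M_1$.

	We claim that $\|a\|$ is bounded uniformly in $\alpha$. For the residue and for the range $|\tau| \leq 1$, this follows by compactness, as $a$ depends analytically on $\alpha \in [-\frac{\pi}{2}, \frac{\pi}{2}]$. On each half-line $\pm\tau \geq 1$, the function $(1+i\tau)^\ell a(i\tau)$ is the product of
	\begin{itemize}
		\item a constant of modulus one,
		\item a function of bounded variation that does not depend on $\alpha$,
		\item the function $\exp\bigl( (\alpha\tau - \frac{\pi}{2}|\tau|)/d \bigr)$, which is monotone and bounded by $1$.
	\end{itemize}
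	This proves the claim. By Proposition \ref{prop:multiplier}, $(f(D) - \zeta)^{-1}$ is bounded from $L^p$ to $L^{p'}$, uniformly for such $\zeta$.

	Conversely, assume the inequality. Taking $\zeta = i$ and testing on $u(R \, \cdot)$ as $R \to \infty$ gives $\theta \leq d/n$. Next, let $t = \pm 1$ be the value of $f$ on $\Sigma$. For $0 < \delta < 1$, the operator $(f(D) - t - i\delta)^{-1}$ preserves $\Schw(\check{X})$. Taking the imaginary part of its quadratic form, we obtain
	\[ \int \frac{\delta}{(f - t)^2 + \delta^2} |\hat{u}|^2 \dd x \lesssim \|u\|_p^2 \]
	uniformly in $\delta$. As $\delta \downarrow 0$, this yields the restriction estimate to $\Sigma$ with $q=2$. Theorem \ref{prop:restriction} then gives $\theta \geq \frac{2}{n+1}$.
\end{proof}

\end{document}
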